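\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hp}{\mathcal H_+}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\OO}{\mathrm O}
\newcommand{\U}{\mathrm U}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Harmonic maps into the orthogonal group without integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
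\keywords{harmonic map, extended solution, uniton, Weierstrass representation}
\subjclass[2020]{53C43, 58E20}

\begin{abstract}
We give a short proof of the theorem of Ferreira, Sim\~oes and Wood that the
extended solutions of harmonic maps of finite uniton number into $\OO(n)$ are
parametrized algebraically by free meromorphic functions. Our parametrization is
global and generically bijective for every $n$. We prove their bound $n-3$ on the
order of the derivatives for each step of the construction, and show that no
parametrization can satisfy it as a bound on the total order when $n=7$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{harmonic map} is a critical point of the energy functional on maps
between Riemannian manifolds. Harmonic maps from a Riemann surface $M$ to a
compact Lie group are governed by \emph{extended solutions}, which take values in
the loop group. A harmonic map has \emph{finite uniton number} if it has an
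extended solution which is polynomial in the loop parameter $\la$, as every
harmonic $2$-sphere does.

M.J.~Ferreira, B.A.~Sim\~oes and J.C.~Wood \cite[Theorem 3.8]{FSW} showed that,
for the orthogonal group $\OO(n)$, the extended solutions of each canonical type
are parametrized by \emph{free} meromorphic functions, through formulae which
contain no integrals. We give a simpler proof (Theorem \ref{th:main}), which also
yields more. The parametrization of \cite{FSW} is locally surjective; it is made
global there for $n\le6$ and for $S^1$-invariant solutions of type $(1,\dots,1)$.
Ours is global, and generically bijective, for all dimensions and all types.

Extended solutions and their factorization into unitons are due to K.~Uhlenbeck
\cite{Uh}, and their Grassmannian model to G.~Segal \cite{Se}. M.~Svensson and
J.C.~Wood \cite{SW} used that model to obtain explicit formulae, in which the data
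for $\OO(n)$ are subject to constraints. F.E.~Burstall and M.A.~Guest \cite{BG}
reduced the problem, for any compact group, to a triangular system which can be
solved by successive integrations. The integrations were removed for $\OO(n)$ in
\cite{FSW}, and J.~Oliver \cite{Ol} adapted that method to the symplectic group.

We keep from \cite{FSW} the idea of passing from $\OO(n-2)$ to $\OO(n)$ by
\emph{adding a border} to a matrix. In that paper the equations for the border
are compared entry by entry. They are then solved by repeated integration by
parts, with a change of parameters at each entry and a further induction over the
powers of $\la$. We observe instead that they amount to the single condition
\[
v'\in\spa\{f_1,\dots,f_s\},
\]
where $v$ is the new column and the $f_j$ are known. When $v$ is expanded in a
basis made of the $f_j$ and their derivatives, $s$ of its coordinates are free and
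the others follow by differentiation. All powers of $\la$ and all degenerate cases
are handled at once. Such bases are classical in linear control theory, see
D.G.~Luenberger \cite{Lu}, P.~Brunovsk\'y \cite{Br} and M.~Fliess \cite{Fl}; the
free coordinates are `flat outputs' in the sense of \cite{FLMR}.

Two clauses in the statement of \cite[Theorem 3.8]{FSW} need comment.

(i) \emph{The order of the derivatives} is there said to be at most $n-3$. Read as
a bound on the ordinary derivatives of all the parameters in the final formulae,
this is false. For $n=7$ it fails for the formulae of \cite{FSW} and, as we prove
in Proposition \ref{prop:order}, for every other rational parametrization. What
the algorithm of \cite{FSW} provides is that each new border involves at most
$n-3$ derivatives of \emph{its own} parameters. We prove the bound in that form,
and add the bound $\frac12(n-2)^2$ for the total order.

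(ii) \emph{Degenerate solutions} are obtained up to a constant complex orthogonal
factor $E$. Here `constant' means independent of the point of $M$. Outside the
$S^1$-invariant case $E$ may involve $\la$, for us as for the algorithm of
\cite{FSW}, since constants of integration also occur in the coefficients of
positive powers of $\la$.

The proof of Theorem \ref{th:main} uses no result of \cite{FSW}.

\section{Preliminaries}

Throughout, $M$ is a connected Riemann surface and $K$ is its field of meromorphic
functions. We fix a non-constant $z\in K$. Primes and superscripts $(l)$ denote
ordinary derivatives with respect to $z$.

\subsection{Extended solutions and the Grassmannian model}

Let $\Omega\U(n)$ be the group of smooth loops $S^1\to\U(n)$ equal to $I$ at
$\la=1$, and let $\Hp\subset L^2(S^1,\C^n)$ be the Hardy space. A map
$\Phi:M\to\Omega\U(n)$ is an \emph{extended solution} if $\Phi^{-1}\Phi_z$ is
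$1-\la^{-1}$ times a matrix independent of $\la$. Its value at $\la=-1$ is then
harmonic \cite{Uh}.

A smooth loop $\Psi$ in $\mathrm{GL}(n,\C)$ factorizes uniquely as
$\Psi=\Phi\Psi_+$, where $\Phi\in\Omega\U(n)$ and $\Psi_+$ extends holomorphically
and invertibly to the unit disc \cite[Theorem 8.1.1]{PS}. We write $\Phi=[\Psi]$;
this loop is determined by the subspace $W=\Psi\Hp=\Phi\Hp$. A holomorphic family
$\Psi$ is a \emph{complex extended solution} if $\la\Psi^{-1}\Psi'$ extends
holomorphically to the disc. In that case $[\Psi]$ is an extended solution
\cite{BG}.

\subsection{Canonical elements and the extended solution equation}

Write $\bar i=n+1-i$. We use a unitary basis $e_1,\dots,e_n$ of $\C^n$ in which
the standard bilinear form is $(x,y)=\sum x_iy_{\bar i}$. A \emph{canonical
element} is a sequence of integer \emph{weights} $\xi=(\xi_1,\dots,\xi_n)$ with
\[
\xi_1=r,\qquad \xi_n=0,\qquad \xi_i-\xi_{i+1}\in\{0,1\},\qquad
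\xi_i+\xi_{\bar i}=r,
\]
such that, if $r$ is odd, each of the weights $(r\pm1)/2$ occurs at least twice.
Put $\gamma_\xi=\diag(\la^{\xi_1},\dots,\la^{\xi_n})$ and
\[
\g_k=\{X\in\mathfrak o(n,\C): X_{ij}=0\text{ unless }\xi_i-\xi_j=k\},\qquad
p=\sum_{k\ge1}\dim\g_k,\qquad p_1=\dim\g_1 .
\]
Let $\A_\xi$ be the group of complex orthogonal matrices $A=(a_{ij})$, polynomial
in $\la$, with
\[
a_{ij}=\delta_{ij}\quad(\xi_i\le\xi_j),\qquad
\deg a_{ij}<\xi_i-\xi_j\quad(\xi_i>\xi_j).
\]
A \emph{solution} is a meromorphic map $A:M\to\A_\xi$ such that $A\gamma_\xi$ is a
complex extended solution away from the poles. The corresponding $W$ is a
meromorphic curve in a finite-dimensional Grassmannian, so $W$ and
$\Phi=[A\gamma_\xi]$ extend over the poles. We denote the set of solutions by
$\Sol_\xi$, and the elements of $\A_\xi$ and $\Sol_\xi$ independent of $\la$ by
$\A^0_\xi$ and $\Sol^0_\xi$. The last set and $\Sol_\xi$ are those parametrized in
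\cite[Theorem 3.8]{FSW}.

\begin{lemma}\label{lem:eq}
A meromorphic map $A:M\to\A_\xi$ is a solution if and only if
\begin{equation}\label{eq}
A^{-1}A'=\sum_{k\ge1}\la^{k-1}\eta_k\quad\text{for some }\eta_k\in\g_k\otimes K.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\omega=A^{-1}A'$ is skew for the bilinear form. Its entry
$\omega_{ij}$ vanishes if $\xi_i\le\xi_j$, and has degree less than $\xi_i-\xi_j$
otherwise. For $\Psi=A\gamma_\xi$, the entry
$(\la\Psi^{-1}\Psi')_{ij}=\la^{1-\xi_i+\xi_j}\omega_{ij}$ is therefore a polynomial
in $\la^{-1}$. It extends to the disc exactly when it is independent of $\la$.
\end{proof}

\subsection{Formulae for the extended solution}\label{subsec:Phi}

We quote the \emph{alternating factorization} of \cite[Proposition 2.3, \S3 and
Example 4.5]{SW}. Let $\Phi$ be an extended solution with
$\la^r\Hp\subset W\subset\Hp$. Put $\Phi_0=I$ and, for $i=1,\dots,r$,
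\begin{equation}\label{fact}
\begin{gathered}
W_i=(\la^{-\lceil(r-i)/2\rceil}W\cap\Hp)+\la^i\Hp,\qquad
\alpha_i=(\Phi_{i-1}^{-1}W_i)|_{\la=0},\\
\Phi_i=\Phi_{i-1}(\pi_{\alpha_i}+\la\pi_{\alpha_i}^\perp),
\end{gathered}
\end{equation}
where $\pi$ denotes orthogonal projection. Then the $\alpha_i$ are unitons and
$\Phi_r=\Phi$. This applies to $[A\gamma_\xi]$ for any solution $A$, because
$A\Hp=\Hp$.

\begin{lemma}\label{lem:Phi}
For $A\in\A_\xi$, the loop $\Phi=[A\gamma_\xi]$ is polynomial in $\la$, and its
coefficients are rational functions of those of $A$ and their complex conjugates.
If $A\in\A_\xi^0$, then $\Phi$ is $S^1$-invariant (a homomorphism in $\la$) and
\begin{equation}\label{nested}
\Phi=\prod_{i=1}^r(\pi_{\beta_i}+\la\pi_{\beta_i}^\perp),\qquad
\beta_i=\spa\{Ae_j:\xi_j<i\}.
\end{equation}
\end{lemma}

\begin{proof}
Project the columns $\psi_j$ of $A\gamma_\xi=\Phi\Psi_+$ orthogonally onto
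$W\ominus\la W=\Phi\C^n$. The result is $U=\Phi\Psi_+(0)$, so
$\Phi=U\,(U|_{\la=1})^{-1}$. The $\psi_j$ have degree at most $r$. Modulo
$\la^{r+1}\Hp$, the space $\la W$ has the basis $\la^l\psi_j$
$(1\le l\le r-\xi_j)$. So $U$ is found by inverting a finite Gram matrix, which
gives the first assertion. If $A\in\A^0_\xi$, the $\beta_i$ are nested, and the
product in \eqref{nested} acts as $\la^i$ on $\beta_{i+1}\ominus\beta_i$. It
therefore maps $\Hp$ onto $W$.
\end{proof}

\section{Parametrization of the extended solutions}

\subsection{The equation for the border}

For $n\le2$ and any weights we have $\A_\xi=\{I\}$ and $p=0$. So let $n\ge3$, and
put $m=n-2$ and $\zeta=(\xi_2,\dots,\xi_{n-1})$, indexed by $1,\dots,m$. Adding a
constant to all weights changes neither $\A_\xi$ nor \eqref{eq}. Up to such a
constant, $\zeta$ is canonical whenever $m\ge3$, so we may argue by induction on
$n$. Let $s$ be the number of positive weights $\zeta_j$, and let
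\[
\PP=\{v\in\C[\la]^m:\deg v_i<\zeta_i\text{ for all }i\},\qquad \PP_K=\PP\otimes K.
\]
Writing $v^\flat$ for the row vector $(v,\cdot\,)$, define
\[
\tau(v)=\begin{pmatrix}0&-v^\flat&0\\0&0&v\\0&0&0\end{pmatrix},\qquad
T(v)=\exp\tau(v)=
\begin{pmatrix}1&-v^\flat&-\frac12(v,v)\\0&I&v\\0&0&1\end{pmatrix}.
\]
The matrices $\tau(v)$ commute with each other, and $T(v)\in\A_\xi$ for $v\in\PP$.
Given $A\in\A_\xi$, let $\wt A\in\A_\zeta$ be its middle block and $v\in\PP$ the
middle of its last column. That column is isotropic, so it equals $T(v)e_n$. Thus
$T(v)^{-1}A$ is orthogonal and fixes $e_1$ and $e_n$, whence
\begin{equation}\label{border}
A=T(v)\diag(1,\wt A,1).
\end{equation}
This identifies $\A_\xi$ with $\PP\times\A_\zeta$; by induction $\A_\xi$ and
$\A^0_\xi$ are affine spaces. Likewise
\begin{equation}\label{count}
\g_k(\xi)=\g_k(\zeta)\oplus\tau(\spa\{e_j:\zeta_j=k\})\qquad(k\ge1).
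\end{equation}

For meromorphic $A$, differentiation of \eqref{border} gives
\[
A^{-1}A'=\tau(\wt A^{-1}v')+\diag(0,\wt A^{-1}\wt A',0).
\]
Comparing with \eqref{eq} and \eqref{count}, we see that \emph{$A$ is a solution if
and only if $\wt A$ is a solution and}
\begin{equation}\label{lin}
v'\in\spa_K\{f_1,\dots,f_s\},\qquad\text{where }f_j=\la^{\zeta_j-1}\wt Ae_j\in\PP_K.
\end{equation}

\subsection{Solving the equation}

Fix a solution $\wt A$. Equation \eqref{eq} for $\wt A$ shows that
\begin{equation}\label{fprime}
f_j'\in\la^{-1}\spa_K\{f_1,\dots,f_{j-1}\}.
\end{equation}
Let $V_j\subset\PP_K$ be the $K$-span of $f_1,\dots,f_j$ and all their derivatives,
with $V_0=0$. Put $k_j=\dim V_j-\dim V_{j-1}$. Then
\begin{equation}\label{k}
1\le k_j\le j\le m.
\end{equation}
Indeed, the $j$th component vanishes on $V_{j-1}$ but not on $f_j$, while
\eqref{fprime} gives
$V_j\subset\spa_K\{f_1,\dots,f_j\}+\la^{-1}V_{j-1}$.

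Once a derivative of $f_j$ depends on the lower ones modulo $V_{j-1}$, so do all
higher derivatives. Hence the vectors $f_j^{(l)}$ $(1\le j\le s,\ 0\le l<k_j)$ form
a basis of $V_s$. Define $b^i_{jl}\in K$ by
$f_i^{(k_i)}=\sum_{j,l}b^i_{jl}f_j^{(l)}$. For arbitrary $\mu_1,\dots,\mu_s\in K$,
set
\begin{equation}\label{rec}
\begin{gathered}
y_{j,k_j-1}=\mu_j,\qquad
y_{j,l-1}=-y_{jl}'-\sum_ib^i_{jl}\mu_i\quad(l=k_j-1,\dots,1),\\
v(\mu_1,\dots,\mu_s)=\sum_{j,l}y_{jl}f_j^{(l)}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:key}
Formula \eqref{rec} is a bijection from $K^s$ to the set of solutions of
\eqref{lin} lying in $V_s$. Every solution of \eqref{lin} in $\PP_K$ is the sum of
one of these and a constant $c\in\PP$.
\end{lemma}

\begin{proof}
Write an arbitrary element of $V_s$ as $v=\sum y_{jl}f_j^{(l)}$, and put
$\mu_j=y_{j,k_j-1}$ and $y_{j,-1}=0$. Then
\[
v'=\sum_{j,l}\Bigl(y_{jl}'+y_{j,l-1}+\sum_ib^i_{jl}\mu_i\Bigr)f_j^{(l)}.
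\]
Condition \eqref{lin} says that the coefficients with $l\ge1$ vanish, and this is
\eqref{rec}.

Next, take the reduced echelon basis of $V_s$ relative to a basis of $\PP$. The
derivatives of its members lie in $V_s$ and vanish in all pivot positions, so they
are zero. Thus $V_s$ is spanned by constant vectors, and so has a complement
spanned by constant vectors. If $v'\in V_s$, the component $c$ of $v$ in that
complement satisfies $c'=0$.
\end{proof}

\subsection{Non-degenerate solutions}

We call a subset of $K^p$, $\Sol_\xi$ or $\Sol^0_\xi$ \emph{closed} if it is
defined by polynomial equations, with complex coefficients, in the functions
concerned and their derivatives. This is the differential Zariski topology.

\begin{lemma}\label{lem:dense}
In each of these spaces, every non-empty open set is dense.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be such polynomials, each non-zero on some solution. We must find a
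solution on which $PQ$ is non-zero. Choose $x\in M$ where $z$ is a local
coordinate, the two given solutions are holomorphic, and the two given values do
not vanish. By \eqref{eq}, $P(A)(x)$ and $Q(A)(x)$ are polynomials in $A(x)$ and a
finite jet of the $\eta_k$ at $x$. These data fill an affine space: if the $\eta_k$
are polynomials in $z$, the triangular system \eqref{eq} has a solution, polynomial
in $z$ and so meromorphic on $M$, with any given value at $x$. A product of two
non-zero polynomials on an affine space is non-zero. The same argument applies to
$\Sol^0_\xi$, using $\A^0_\xi$ and $\eta_1$ only, and to $K^p$, using the jets of
the $p$ functions.
\end{proof}

By the \emph{ranks} of a solution $A$ we mean the numbers $\dim V_j$ computed from
$\wt A$, together with the ranks of $\wt A$; there are none if $n\le2$. We call
$A\in\Sol_\xi$ \emph{non-degenerate} if each of its ranks takes the largest value
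that it attains on $\Sol_\xi$. Non-degeneracy in $\Sol^0_\xi$ is defined in the
same way, with the largest values on $\Sol^0_\xi$. Since any solution $\wt A$ can
be bordered by $v=0$, the middle block of a non-degenerate solution is
non-degenerate.

\begin{lemma}\label{lem:full}
The non-degenerate elements of\/ $\Sol_\xi$, and those of\/ $\Sol^0_\xi$, form open
dense subsets. For each of them, $V_s=\PP_K$.
\end{lemma}

\begin{proof}
A rank is maximal when one of certain minors is non-zero. So the first assertion
follows from Lemma \ref{lem:dense}. For the second it suffices to find one
$\wt A\in\Sol^0_\zeta$ with $V_s=\PP_K$.

Put $C_q=\spa\{e_j:\zeta_j=q\}$. For $q\ge1$, the space $C_{q+1}$ is spanned by
$\g_1(\zeta)C_q$. To see this, let $\zeta_i=q+1$ and write $\bar i=m+1-i$. There is
a $j\ne\bar i$ with $\zeta_j=q$, because if $\zeta_{\bar i}=q$ then $r=2q+1$ and
the weight $q$ occurs at least twice. The map sending $e_j$ to $e_i$, $e_{\bar i}$
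to $-e_{\bar j}$, and the other basis vectors to zero lies in $\g_1(\zeta)$.

Let $\Gamma$ be the group generated by $\exp\g_1(\zeta)$. The span of $\Gamma C_q$
is invariant under $\g_1(\zeta)$, so it is $C_q+C_{q+1}+\cdots$. Finitely many
elements of $\Gamma$ suffice for this, for all $q\ge1$. As in the usual
controllability argument, the solution of $\wt A'=\wt A\eta$, $\wt A(0)=I$, passes
through all these elements for a suitable step function $\eta:[0,1]\to\g_1(\zeta)$.
Approximate $\eta$ in $L^1$ by a polynomial. Since spanning is an open condition,
we obtain a polynomial solution $\wt A$ such that the spaces $\wt A(t)C_q$
$(t\in\C)$ span $C_q+C_{q+1}+\cdots$. Now substitute $z$ for $t$. By Taylor's
formula $V_s$ contains every $f_j(t)$, and so contains
$\sum_{q\ge1}\la^{q-1}(C_q+C_{q+1}+\cdots)=\PP$.
\end{proof}

\subsection{The parametrization}

We define $h=h_\xi:K^p\to\Sol_\xi$ by induction, starting with $h=I$ for $n\le2$.
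By \eqref{count}, $p(\xi)=p(\zeta)+s$, so we may write
$\mu=(\wt\mu,\mu_1,\dots,\mu_s)$. Set
\begin{equation}\label{h}
\wt A=h_\zeta(\wt\mu),\qquad
h_\xi(\mu)=T\bigl(v(\mu_1,\dots,\mu_s)\bigr)\diag(1,\wt A,1).
\end{equation}
This is a solution by \eqref{lin} and Lemma \ref{lem:key}. Give the new parameter
$\mu_j$ the weight $\zeta_j$, and let the earlier parameters keep their weights. By
\eqref{count} there are $\dim\g_k$ parameters of weight $k$. We identify $K^{p_1}$
with the set of data whose parameters of weight greater than $1$ vanish.

\begin{theorem}\label{th:main}
Let $M$ be a Riemann surface and $\xi$ a canonical element. The map
$h:K^p\to\Sol_\xi$ is injective and restricts to a map
$h_0:K^{p_1}\to\Sol^0_\xi$. These maps have the following properties.
\begin{enumerate}
\item[(i)] Every $A\in\Sol_\xi$ equals $E\,h(\mu)$ on the whole of $M$, for some
$\mu\in K^p$ and some constant $E\in\A_\xi$. If $A\in\Sol^0_\xi$, we may take
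$\mu\in K^{p_1}$ and $E\in\A^0_\xi\subset\OO(n,\C)$.

\item[(ii)] Each of $h$ and $h_0$ restricts to a bijection from an open dense set
of data onto the open dense set of non-degenerate solutions. On that set of data,
the entries of the solution are polynomials in $\la$ whose coefficients are fixed
rational functions of the parameters and their derivatives.

\item[(iii)] For all data, the column $v$ of each border is linear in the
parameters introduced with it and their derivatives of order at most $n-3$. Its
coefficients are rational in the earlier parameters and their derivatives. No
derivative of order greater than $\frac12(n-2)^2$ occurs in $h(\mu)$.

\item[(iv)] The extended solution $\Phi=[h(\mu)\gamma_\xi]$ is given by
\eqref{fact}. It is polynomial in $\la$, with coefficients rational in the
parameters, the derivatives occurring in $h(\mu)$, and the complex conjugates of
these. For $\mu\in K^{p_1}$ it is $S^1$-invariant and given by \eqref{nested}.
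\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n\le2$ being trivial. The matrix $h(\mu)$
determines $\wt A$ and $v$. These determine $\wt\mu$ by induction and
$\mu_1,\dots,\mu_s$ by Lemma \ref{lem:key}, so $h$ is injective.

If $\wt A$ is independent of $\la$, then $f_j^{(l)}$ is homogeneous in $\la$ of
degree $\zeta_j-1$, and so $b^i_{jl}=0$ unless $\zeta_i=\zeta_j$. Hence
\begin{equation}\label{inv}
v(\mu_1,\dots,\mu_s)\text{ is independent of }\la
\iff \mu_j=0\text{ whenever }\zeta_j>1.
\end{equation}
In particular $h$ maps $K^{p_1}$ into $\Sol_\xi^0$.

(i) By induction, $\wt A=\wt E\,h_\zeta(\wt\mu)$. Multiplying $A$ on the left by
$\diag(1,\wt E,1)^{-1}$ preserves \eqref{eq}, so we may assume $\wt E=I$. Lemma
\ref{lem:key} gives $v=c+v(\mu_1,\dots,\mu_s)$, that is, $A=T(c)h(\mu)$. If $A$ is
independent of $\la$, then $V_s$ has a homogeneous basis, so it contains the
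$\la^0$-term of $v-c$. We may therefore replace $c$ by its $\la^0$-term, and
\eqref{inv} shows that $\mu\in K^{p_1}$.

(ii) Let $A$ be non-degenerate. Then $\wt E=I$ by induction, and we can take $c=0$
by Lemma \ref{lem:full}. So $A$ lies in the image of $h$, or of $h_0$ respectively.
The $k_j$ are the same for all non-degenerate solutions, and the $f_j^{(l)}$ form a
basis of $\PP_K$. Thus Cramer's rule gives a fixed formula for the $b^i_{jl}$, with
non-zero denominator, and \eqref{rec} and \eqref{h} give one for $A$. By induction,
the data with $\wt A$ non-degenerate form an open set on which $\wt A$ is rational.
Maximality of the $\dim V_j$ is a further open condition. So the non-degenerate
data form a non-empty open set, which is dense by Lemma \ref{lem:dense}.

(iii) By \eqref{k}, formula \eqref{rec} differentiates the new parameters at most
$m-1=n-3$ times. For any $\wt A$, the $b^i_{jl}$ are quotients of minors involving
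at most $m$ derivatives of $\wt A$, and \eqref{rec} differentiates them at most
$m-2$ times. So the border raises the total order by at most $2m-2=2(n-3)$, which
equals $\frac12(n-2)^2-\frac12(n-4)^2$.

(iv) This follows from (iii) and \S\ref{subsec:Phi}.
\end{proof}

The construction commutes with restriction to connected open subsets of $M$. Thus
(i) and (ii) contain the local surjectivity statements of \cite[Theorem 3.8]{FSW}.

For the application to harmonic maps, we recall the normal form of Burstall and
Guest \cite[Theorem 4.5]{BG}, stated for $\OO(n)$ in \cite[Proposition 3.4]{FSW}:
up to a constant left factor, every harmonic map $M\to\OO(n)$ of finite uniton
number is the value at $\la=-1$ of $[A\gamma_\xi]$, for some canonical element
$\xi$ and some $A\in\Sol_\xi$. Combining this with the theorem gives the following.

\begin{corollary}
Every harmonic map of finite uniton number from $M$ to $\OO(n)$ is given globally
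by a rational expression in finitely many meromorphic functions on $M$, their
derivatives of order at most $\frac12(n-2)^2$, and the complex conjugates of these.
\qed
\end{corollary}

\begin{remark}
Each border may be constructed with its own choice of $z$. One can take the first
non-constant function among the earlier parameters; if there is none, $\wt A$ is
constant and no derivative is needed. The formulae then involve only quotients
$\nu'/\beta'$. Like those of \cite{FSW}, they are independent of any choice of
coordinate.
\end{remark}

\section{Examples and the order of the derivatives}

\subsection{Dimension $n=5$}

The classical formula for null curves comes straight out of \eqref{rec}.

\begin{example}
Let $\xi=(4,3,2,1,0)$. The middle block is $\wt A=T(g)$ for a single function $g$.
Suppose that $g$ is non-constant and take $z=g$. Then
\[
f_1=\la^2(1,0,0),\qquad f_2=\la(-g,1,0),\qquad f_3=(-\tfrac12g^2,g,1).
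\]
Here $k_j=j$ and all the $b^i_{jl}$ vanish, so
\[
v=\mu_1f_1+(\mu_2f_2'-\mu_2'f_2)+(\mu_3f_3''-\mu_3'f_3'+\mu_3''f_3).
\]
The $\la^0$-term is
$(-\mu_3+g\mu_3'-\frac12g^2\mu_3'',\,-\mu_3'+g\mu_3'',\,\mu_3'')$. This is the free
Weierstrass representation of a null curve in $\C^3$, as found in
\cite[\S5.1]{FSW}.
\end{example}

\subsection{Dimension $n=7$}

Let $\xi=(6,5,\dots,0)$, so that $n-3=4$. Putting $\mu_1=z$ in the formulae of
\cite[Theorem 4.1]{FSW} gives $a_{12}=(\mu_3'/\mu_2''')'''/\mu_2'''$. This has
order $4$ in the last parameter $\mu_3$, but order $6$ in $\mu_2$. The next result,
which is not needed for Theorem \ref{th:main}, shows that some such excess is
unavoidable. Lower bounds of this kind for other control systems are studied in
\cite{AP}.

\begin{proposition}\label{prop:order}
Let $\xi=(6,5,\dots,0)$ and let $N$ be arbitrary. No formula which is polynomial in
$\la$, with coefficients rational in $\mu_1,\dots,\mu_N$ and their derivatives of
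order at most $4$, maps a non-empty open subset of $K^N$ onto a dense subset of\/
$\Sol_\xi$ or of\/ $\Sol^0_\xi$.
\end{proposition}

\begin{proof}
Setting $\la=0$ maps $\Sol_\xi$ continuously onto $\Sol_\xi^0$. So suppose that $R$
is such a formula for $\Sol^0_\xi$. Since the jets of the $\mu_i$ are arbitrary, we
may regard $R$ as a unitriangular orthogonal matrix over the field $F$ of rational
functions in independent variables $\mu_i^{(l)}$ $(l\ge0)$, with
$\omega=R^{-1}R'\in\g_1\otimes F$. The nine entries with $i<j<\bar i$ are
coordinates on $\A^0_\xi$, and all constant maps are solutions. By density, these
entries of $R$ are algebraically independent. Hence the corresponding nine entries
$\sigma_{ij}$ of the $1$-form $\sigma=R^{-1}\dd R$ are linearly independent over
$F$.

The \emph{order} of a non-zero $1$-form is the largest $l$ for which some
$\dd\mu_i^{(l)}$ occurs in it. Extend the prime to $1$-forms by the Leibniz rule
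and $(\dd a)'=\dd(a')$. It raises the order by exactly one and preserves the
leading coefficients. Let $L_k$ be the $F$-span of the $\sigma_{ij}$ with
$j-i\ge k$, and let $L$ be the span of $\dd\mu_1,\dots,\dd\mu_N$. The identity
$\sigma'=\dd\omega+[\sigma,\omega]$ shows that $L_k'\subset L_{k-1}$ for $k\ge2$.

The forms in $L_1$ have order at most $4$, so $\sigma_{16}\in L_5$ has order $0$.
Thus $\sigma_{16}\in L$, and $\dd\sigma_{16}$ vanishes modulo $L$. By the
Maurer--Cartan equation,
\[
\dd\sigma_{16}=\sigma_{13}\wedge\sigma_{25}+\sigma_{14}\wedge\sigma_{24}
+\sigma_{15}\wedge\sigma_{23}.
\]
An isotropic subspace of a six-dimensional symplectic space has dimension at most
$3$, so these six forms span at most three dimensions modulo $L$. Together with
$\sigma_{16}$ they span a space containing $L_2$. Hence $L_2$ has dimension at most
$3$ modulo $L$.

On the other hand, $\dim L_3=4$. Choose a basis of $L_3$ in which forms of equal
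order have independent leading terms. The four derivatives lie in $L_2$, have
positive order, and again have independent leading terms. They are therefore
independent modulo $L$, a contradiction.
\end{proof}

\end{document}
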